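\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\Qbar{\overline{\mathbb Q}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\hspace{-2pt}\langle}
\def\rra{\rangle\hspace{-2pt}\rangle}
\def\be{\mathbf e}
\def\calB{\mathcal B}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}

\begin{document}

\title[Quantum spin networks and diagonals]{Quantum spin networks at a fixed
root of unity and diagonals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum spin network is a colored ribbon graph of arbitrary valency in the
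3-sphere, and its evaluation is a Laurent polynomial. Multiply the colors by
$n$ and take the value of this polynomial, or of one of its derivatives, at a
fixed root of unity. Garoufalidis and van der Veen proved that the generating
function of the resulting sequence is a $G$-function, so that the sequence has
an asymptotic expansion of Nilsson type. We give a short proof, based on the
$q$-binomial theorem and the $q$-Pascal rule, which uses neither $6j$-symbols
nor $q$-holonomic sequences. It shows that the generating function is the
diagonal of a rational function. In a separate section we answer a question of
the same authors: the generating series of all colorings of a graph is rational
at every root of unity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{History}

Penrose's spin networks \cite{Pe} are diagrams for contractions of
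$\mathrm{SU}(2)$-invariant tensors. Their $q$-deformations extend the colored
Jones polynomial from knots to knotted graphs; see \cite{KL}. The behavior of
the classical tetrahedron for large colors was predicted by Ponzano and Regge
\cite{PR} and established by Roberts \cite{Rb}. Garoufalidis and van der Veen
\cite{GV1} showed that an asymptotic expansion exists for every classical
trivalent network. Extending work of Westbury \cite{We}, they also showed that
the evaluations of all colorings of a graph have a rational generating series;
see also \cite{CM}.

In \cite{GV2} they obtained the existence theorem for quantum spin networks at
a fixed root of unity. No rational function was available in that setting, and
their proof goes through $q$-holonomic sequences. We know of no other proof.
The purpose of this paper is to give a shorter one, which produces a rational
function directly.

\subsection{Quantum spin networks}

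A quantum spin network $(\Ga,\ga)$ is a ribbon graph $\Ga\subset S^3$ with a
coloring $\ga$. The coloring can be multiplied by any
$n\in\BN=\{0,1,2,\dots\}$. Section \ref{sec.eval} recalls the definitions and
shows that the standard evaluation $\la\Ga,\ga\ra$ lies in $\BZ[A^{\pm1}]$. Put
$q=A^4$, and let $\lla\Ga,\ga\rra\in\BZ[q^{\pm1}]$ be the image of
$\la\Ga,\ga\ra$ under the $\BZ[q^{\pm1}]$-linear map
\begin{equation}
\label{eq.floor}
A^m\longmapsto q^{\lfloor m/4\rfloor}.
\end{equation}
In \cite{GV2} this polynomial is defined by a factorization
$\la\Ga,\ga\ra=A^{j}\lla\Ga,\ga\rra$ with $0\le j\le3$. Applying
\eqref{eq.floor} to that identity shows that the two definitions agree. We will
not need the factorization.

\subsection{Sequences of Nilsson type, $G$-functions and diagonals}

\begin{definition}
A sequence $(a_n)$ is of \emph{Nilsson type} \cite{Ga2} if
$$
a_n\sim\sum_{\lambda,\alpha,\beta}S_{\lambda,\alpha,\beta}\,
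\lambda^n n^\alpha(\log n)^\beta\,h_{\lambda,\alpha,\beta}(1/n).
$$
Here the sum is finite, the $\lambda$ are algebraic and have a common modulus,
$\alpha\in\BQ$, $\beta\in\BN$, $S_{\lambda,\alpha,\beta}\in\BC$, and the
$h_{\lambda,\alpha,\beta}$ are Gevrey-1 series over a number field.
\end{definition}

\begin{definition}
\label{def.G}
A series $\sum a_nz^n\in\Qbar[[z]]$ is a \emph{$G$-function} if
\begin{itemize}
\item[(a)] the Galois conjugates of $a_n$ grow at most exponentially in $n$,
\item[(b)] so does the least common denominator of $a_0,\dots,a_n$,
\item[(c)] the series is \emph{holonomic}, that is, it is annihilated by a
nonzero linear differential operator with polynomial coefficients.
\end{itemize}
\end{definition}

A power series in $z_1,\dots,z_d$ is \emph{rational} if it equals $U/D$, where
$U,D$ are polynomials over $\Qbar$ and $D(0)\ne0$. Its \emph{diagonal} is
$\sum a_nz^n$, where $a_n$ is the coefficient of $(z_1\cdots z_d)^n$. We quote
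two general results. The first rests on the work of Andr\'e, Chudnovsky and
Katz, and is quoted in the same way in \cite{GV2}.

\begin{theorem}[{\cite[Prop.~2.5]{Ga1}}]
\label{thm.andre}
The Taylor coefficients of a $G$-function form a sequence of Nilsson type.
\end{theorem}

\begin{theorem}[\cite{Li}]
\label{thm.lip}
The diagonal of a rational power series is holonomic.
\end{theorem}

\subsection{Statement of the results}

Fix a quantum spin network $(\Ga,\ga)$, a complex root of unity $\zeta$ and
$r\in\BN$, all arbitrary. With $f^{(r)}$ denoting the $r$-th derivative in $q$,
put
$$
a_n=\lla\Ga,n\ga\rra^{(r)}(\zeta),\qquad F(z)=\sum_{n=0}^\infty a_nz^n .
$$
The main result of \cite{GV2} is the following.

\begin{theorem}[{\cite[Thms.~1.2 and 1.3]{GV2}}]
\label{thm.main}
The series $F(z)$ is a $G$-function, and $(a_n)$ is of Nilsson type.
\end{theorem}

We deduce it from a stronger statement.

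\begin{theorem}
\label{thm.diag}
The series $F(z)$ is the diagonal of a rational power series.
\end{theorem}

The proof of Theorem \ref{thm.diag} has two steps.
\begin{itemize}
\item[(a)] By the $q$-binomial theorem, $\la\Ga,n\ga\ra$ is a sum of products
of $q$-binomial coefficients and signed powers of $A$, with no denominators
(Proposition \ref{prop.sum}).
\item[(b)] By the $q$-Pascal rule, the generating series of the $q$-binomial
coefficients and all its $q$-derivatives are rational at $q=\zeta$ (Lemma
\ref{lem.pascal}).
\end{itemize}

For comparison, the proof in \cite{GV2} reduces to trivalent graphs and
evaluates them by the shadow formula, whose terms do have denominators. Each
condition of Definition \ref{def.G} then needs its own argument. Integrality
comes from Costantino's theorem \cite{Co}, refined modulo $4$. The growth bound
comes from the asymptotics of partitions. Holonomicity comes from
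Wilf--Zeilberger theory and two new theorems on differentiating and
specializing $q$-holonomic sequences. We use none of these results. Step (a) is
a direct form of the computation behind Costantino's theorem. The rest is
replaced by Theorem \ref{thm.lip} and the one page of Section \ref{sec.proofs}.

Section \ref{sec.open}, which is not needed for the theorems above, answers
\cite[Question 5.1]{GV2} affirmatively.

\subsection{Acknowledgment of earlier work}

The tensor model of Section \ref{sub.plane} and the crossing formula
\eqref{eq.cross} are standard; see \cite{CFS,KM}. The idea of choosing a basis
in which all local weights are integral is due to Costantino \cite{Co}, who
carried it out for trivalent graphs using Clebsch--Gordan coefficients. The
case $r=0$ of Lemma \ref{lem.pascal} is a form of the $q$-Lucas theorem
\cite{De}, and expansions of higher order appear in \cite{Zu}. Ordinary
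binomial sums are known to give $G$-functions \cite{Ga1,Ga2} and diagonals
\cite{BLS}.

The flows of Section \ref{sec.open} are modeled on those used for knots in
\cite{LW,GL}. The closest relative of the argument there is the work of
Garoufalidis and Wheeler \cite{GW}. Following Rozansky \cite{Ro}, they prove
rationality in the expansion of the colored Jones polynomial of a knot, by
applying MacMahon's master theorem to a state sum.

\section{Evaluation of quantum spin networks}
\label{sec.eval}

We write $(q)_k=\prod_{i=1}^k(1-q^i)$ and
$$
[k]=\frac{A^{2k}-A^{-2k}}{A^2-A^{-2}},\qquad
[k]!=[1]\cdots[k]=A^{-k(k-1)}\frac{(q)_k}{(1-q)^k},\qquad
\qb{k}{j}=\frac{(q)_k}{(q)_j(q)_{k-j}}\in\BZ[q].
$$
The $q$-binomial theorem will be used in its two usual forms:
\begin{equation}
\label{eq.qbin}
(X+Y)^a=\sum_{i=0}^a\qb{a}{i}X^iY^{a-i}\quad\text{if }YX=qXY,\qquad
\prod_{i=1}^a(1-q^it)=\sum_{i=0}^a(-t)^iq^{i(i+1)/2}\qb{a}{i}.
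\end{equation}

\subsection{The standard evaluation}

Let $\Ga$ be a finite graph in $S^3$, thickened to an orientable surface made
of disks and bands. Any valency is allowed, as are loops, multiple edges and
several components. A component without vertices is given one bivalent vertex.

A \emph{coloring} $\ga$ places $\ga_e$ parallel strands along each edge $e$,
and a \emph{local projector} at each vertex. The latter is a system of disjoint
arcs in the disk which pairs up the ends of the strands, with no arc returning
to the half-edge it came from. The arcs that join two given half-edges are
parallel. We call them a \emph{bundle} $b$, and denote their number by $\ga_b$.
The coloring $n\ga$ has $n$ parallel copies of every strand and arc.

The Kauffman bracket replaces a crossing by
$c=A\cdot\mathrm{id}+A^{-1}{\cup}{\cap}$ and a circle by $-[2]$. Let $f_a$ be
the Jones--Wenzl idempotent on $a$ strands \cite[Ch.~3]{KL}. It slides along
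its $a$ strands, and it is annihilated by a cup or a cap on two adjacent
strands. Moreover, $1-f_a$ is a linear combination of crossingless diagrams,
each of which contains such a cup.

\begin{definition}
\label{def.eval}
Take a blackboard framed diagram of $\Ga$, draw the strands and arcs of $\ga$,
and insert $f_{\ga_e}$ on each edge $e$. The \emph{standard evaluation}
$\la\Ga,\ga\ra$ is the Kauffman bracket of the result, multiplied by
$\prod_e[\ga_e]!\big/\prod_b[\ga_b]!$.
\end{definition}

\subsection{The quantum plane}
\label{sub.plane}

Let $V$ be the $\BQ(A)$-vector space with basis $x,y$. We write tensors as
words and read diagrams from bottom to top. Put
$$
{\cup}=A\,xy-A^{-1}yx,\qquad {\cap}(xy)=-A,\qquad{\cap}(yx)=A^{-1},\qquad
{\cap}(xx)={\cap}(yy)=0 .
$$
Both zigzags are the identity of $V$, and a circle has value $-[2]$. Hence
these tensors compute the Kauffman bracket. The crossing becomes
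\begin{equation}
\label{eq.c}
c(xx)=A\,xx,\quad c(yy)=A\,yy,\quad c(xy)=A^{-1}yx,\quad
c(yx)=A^{-1}xy+(A-A^{-3})\,yx .
\end{equation}

The \emph{quantum plane} $P$ is the tensor algebra of $V$ modulo the ideal
generated by $\cup$. Thus $yx=A^2xy$ in $P$, and the monomials $x^ky^l$ form a
basis. Since the image of $1-f_a$ lies in the ideal, $f_a$ induces the identity
on the degree $a$ part $P_a$.

We attach a copy of $P$ to each cable of parallel strands. Let
$\cup_a\in P\otimes P$ be the image of $a$ nested cups. Let $\cap_a$ consist of
$a$ nested caps, with $f_a$ on the left cable. It descends to a linear form on
$P_a\otimes P_a$, because a cup in either cable runs into $f_a$. The crossing
of two cables descends to a map $c:P\otimes P\to P\otimes P$, because a cup in
one cable slides across the other.

\begin{lemma}
\label{lem.local}
We have
\begin{align}
\label{eq.cup}
\cup_a&=\sum_{i+j=a}(-1)^jA^{i-j}\qb{a}{i}\,x^iy^j\otimes x^jy^i,\\
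\label{eq.cap}
\cap_a(x^ky^l\otimes x^{k'}y^{l'})
&=(-1)^kA^{k-l}\qb{a}{k}^{-1}\delta_{k,l'}\,\delta_{l,k'}
\qquad(k+l=k'+l'=a),\\
\label{eq.cross}
c(x^ky^l\otimes x^{k'}y^{l'})
&=\sum_{j=0}^{\min(l,k')}(-1)^jA^{\theta}\qb{l}{j}
\frac{(q)_{k'}}{(q)_{k'-j}}\;x^{k'-j}y^{l'+j}\otimes x^{k+j}y^{l-j},
\end{align}
where $\theta=(k-l)(k'-l')-2j(k+l'+1)$.
\end{lemma}

\begin{proof}
Adding an outer cup is the operator $X+Y$ on $P\otimes P$, where
$X(u\otimes w)=A\,xu\otimes wy$ and $Y(u\otimes w)=-A^{-1}yu\otimes wx$. Since
$YX=qXY$, Equation \eqref{eq.cup} follows from \eqref{eq.qbin}.

Straightening a zigzag gives $(\cap_a\otimes1)(u\otimes\cup_a)=f_au=u$ for
$u\in P_a$. So the matrix of $\cap_a$ is inverse to that of $\cup_a$, which is
\eqref{eq.cap}.

For \eqref{eq.cross}, let one letter cross the word $w=x^{k'}y^{l'}$ from left
to right, using \eqref{eq.c}. The letter $x$ gives $A^{k'-l'}w\otimes x$. The
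letter $y$ gives $A^{l'-k'}w\otimes y$, plus one term for each $x$ in $w$,
coming from the last summand of \eqref{eq.c}. If that $x$ is followed by $p$
further letters $x$, the term is
$(A-A^{-3})A^{1-k'-l'}q^p\,x^{k'-1}y^{l'+1}\otimes x$. Sum over $0\le p<k'$,
and let $u$ be the word of the letters that have already crossed. We find that
$x$ acts by $Z$ and $y$ acts by $X+Y$, where now
\begin{gather*}
Z(w\otimes u)=A^{k'-l'}w\otimes xu,\qquad
Y(w\otimes u)=A^{l'-k'}w\otimes yu,\\
X(w\otimes u)=-A^{-k'-l'-2}(1-q^{k'})\,x^{k'-1}y^{l'+1}\otimes xu .
\end{gather*}
The left side of \eqref{eq.cross} is therefore $Z^k(X+Y)^l(w\otimes1)$. Again
$YX=qXY$, and \eqref{eq.qbin} gives the result.
\end{proof}

\subsection{Evaluation as a $q$-binomial sum}

\begin{proposition}
\label{prop.sum}
For every quantum spin network $(\Ga,\ga)$ there are integers $d\ge2p\ge0$,
polynomials $\sigma,Q\in\BZ[m_1,\dots,m_d]$, and a matrix $L$ and a vector
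$\mu$ with positive integer entries, such that for all $n\in\BN$
\begin{equation}
\label{eq.sum}
\la\Ga,n\ga\ra=\sum_{m\in\BN^d,\ Lm=n\mu}(-1)^{\sigma(m)}A^{Q(m)}
\prod_{i=1}^p\qb{m_{2i-1}+m_{2i}}{m_{2i}} .
\end{equation}
In particular, $\la\Ga,n\ga\ra\in\BZ[A^{\pm1}]$.
\end{proposition}

\begin{proof}
Move the diagram by a planar isotopy so that all edges leave each vertex
upwards and each crossing reads $c$. The latter is possible because a quarter
turn exchanges $c$ and $c^{-1}$. Insert a bivalent vertex at each local minimum
in the interior of an edge. This does not change the evaluation, since
$f_a^2=f_a$ and the factorials of the new edge and the new bundle cancel. Each
edge now has exactly one local maximum, and we slide its idempotent there.

We use the basis $\be_{k,l}=x^ky^l/[k]!$ of $P$. Let $\epsilon$ stand for any
factor $(-1)^\sigma A^Q$, where $\sigma$ and $Q$ are integer polynomials in the
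indices at hand. Lemma \ref{lem.local} and the relation $yx=A^2xy$ give
\begin{align}
\label{eq.r1}
\frac{1}{[a]!}\,{\cup_a}&=\sum_{i+j=a}\epsilon\;\be_{i,j}\otimes\be_{j,i},\\
\label{eq.r2}
\be_{k,l}\,\be_{k',l'}&=\epsilon\qb{k+k'}{k}\be_{k+k',l+l'},\\
\label{eq.r3}
[a]!\;{\cap_a}(\be_{k,l}\otimes\be_{k',l'})
&=\epsilon\,\delta_{k,l'}\,\delta_{l,k'},\\
\label{eq.r4}
c(\be_{k,l}\otimes\be_{k',l'})
&=\sum_{j=0}^{\min(l,k')}\epsilon\qb{l}{j}\frac{(q)_{k+j}}{(q)_k}\;
\be_{k'-j,l'+j}\otimes\be_{k+j,l-j}.
\end{align}
A vertex is obtained by inserting \eqref{eq.r1} for each of its bundles, and
then using \eqref{eq.r2} to multiply the factors that belong to the same
half-edge. A maximum contributes \eqref{eq.r3} and a crossing contributes
\eqref{eq.r4}. This uses up all the factorials of Definition \ref{def.eval}.

Compose these maps, and expand $(q)_{k+j}/(q)_k=\sum_i\epsilon\qb{j}{i}$ by
\eqref{eq.qbin} with $t=q^k$. Then $\la\Ga,n\ga\ra$ becomes a sum of products
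of $\epsilon$ and $q$-binomial coefficients. As the entries of $m$ take all
summation indices, all subscripts of intermediate basis vectors, and two new
indices equal to $j$ and $k-j$ for each factor $\qb{k}{j}$. These range over
$\BN$, subject to a fixed system of homogeneous linear equations in $(m,n)$
with integer coefficients. This is \eqref{eq.sum}, except for the positivity
of $L$ and $\mu$.

Every index is at most $n\max_e\ga_e$. So we may adjoin one more index together
with the equation $m_1+\dots+m_d=Cn$, for a large integer $C$. Adding a large
multiple of this equation to each of the others makes all entries of $L$ and
$\mu$ positive.
\end{proof}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.diag}}
\label{sec.proofs}

Let $N$ be the order of $\zeta$. For a power series $H$ with coefficients in
$\BZ[q^{\pm1}]$, let $H_r$ denote its coefficientwise $r$-th derivative in $q$
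at $q=\zeta$.

Rational series are closed under sums, products and partial derivatives, and
under substitution of nonconstant monomials for the variables. They also remain
rational when the coefficient of $t^m$ is multiplied by a
\emph{quasi-polynomial} in $m$, that is, by a function which is a polynomial
over $\Qbar$ on each residue class modulo some integer. Indeed, this operation
is a linear combination of composites of the operators
$t_i\,\partial/\partial t_i$ and of substitutions $t_i\mapsto\omega t_i$, with
$\omega$ a root of unity.

\subsection{The $q$-binomial coefficients at a root of unity}

\begin{lemma}
\label{lem.pascal}
Let $B(s,t)=\sum_{k,l\ge0}\qb{k+l}{k}s^kt^l$. Then $B_r$ is rational for every
$r$.
\end{lemma}

\begin{proof}
The $q$-Pascal rule $\qb{a}{k}=\qb{a-1}{k-1}+q^k\qb{a-1}{k}$ says that
$(1-s)B(s,t)=1+tB(qs,t)$. Applying it $N$ times gives
\begin{equation}
\label{eq.pascal}
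B(s,t)\prod_{j=0}^{N-1}(1-q^js)-t^NB(q^Ns,t)
=\sum_{i=0}^{N-1}t^i\prod_{j=i+1}^{N-1}(1-q^js).
\end{equation}
Differentiate $r$ times in $q$ and put $q=\zeta$. We have $\zeta^N=1$ and
$\prod_{j=0}^{N-1}(1-\zeta^js)=1-s^N$. Hence $(1-s^N-t^N)B_r$ is a
$\Qbar[s,t]$-linear combination of $1,B_0,\dots,B_{r-1}$ and their derivatives
in $s$. The lemma follows by induction on $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.diag}}
\label{sub.diag}

Apply \eqref{eq.floor} to the summand of \eqref{eq.sum}, and sum over all $m$:
$$
H=\sum_{m\in\BN^d}(-1)^{\sigma(m)}q^{E(m)}
\prod_{i=1}^p\qb{m_{2i-1}+m_{2i}}{m_{2i}}\;t^m,
\qquad E(m)=\lfloor Q(m)/4\rfloor .
$$
Without the factor $(-1)^\sigma q^E$ this series is
$\prod_{i\le p}B(t_{2i-1},t_{2i})\prod_{i>2p}(1-t_i)^{-1}$, whose derivatives
at $q=\zeta$ are all rational by Lemma \ref{lem.pascal}. The $j$-th derivative
of the omitted factor at $q=\zeta$ is
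$$
(-1)^{\sigma}E(E-1)\cdots(E-j+1)\,\zeta^{E-j},
$$
which is a polynomial in $m$ on each residue class modulo $4N$. By the Leibniz
rule, $H_r$ is rational.

The substitution $t^m\mapsto z^{Lm}$ turns $H_r$ into a rational series
$U(z)/D(z)$. By Proposition \ref{prop.sum}, its coefficient of $z^{n\mu}$ is
$a_n$. Rewrite this fraction with the denominator
$\prod_\omega D(\omega_1z_1,\omega_2z_2,\dots)$, where $\omega_i$ runs over the
$\mu_i$-th roots of unity. The new denominator is a polynomial in the
$z_i^{\mu_i}$. So we may keep only those terms of the numerator that are
monomials in the $z_i^{\mu_i}$, without changing the coefficient of $z^{n\mu}$.
The result is a rational series in the variables $z_i^{\mu_i}$, and its
diagonal is $F$. \qed

\subsection{Proof of Theorem \ref{thm.main}}

We verify Definition \ref{def.G}.
\begin{itemize}
\item[(a)] A rational series converges near the origin, so Theorem
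\ref{thm.diag} bounds $a_n$ exponentially. The Galois conjugates of $(a_n)$ are
the finitely many sequences obtained by replacing $\zeta$ with a conjugate, and
the same theorem applies to them.
\item[(b)] The numbers $a_n\in\BZ[\zeta]$ are algebraic integers.
\item[(c)] The series $F$ is holonomic by Theorems \ref{thm.diag} and
\ref{thm.lip}.
\end{itemize}
Thus $F$ is a $G$-function, and $(a_n)$ is of Nilsson type by Theorem
\ref{thm.andre}. \qed

\section{Examples}

\subsection{The unknot}

The round unknot colored $a$ has one bundle and one maximum. Equations
\eqref{eq.cup} and \eqref{eq.cap} give the expected value
$$
\cap_a(\cup_a)=(-1)^a\sum_{i+j=a}A^{2(i-j)}=(-1)^a[a+1].
$$

\subsection{The theta graph}

Let all bundles of the planar theta graph have size $n$. Its evaluation is
$(-1)^n[3n+1]!/[n]!^3$ by \cite{KL}, that is,
$$
(-1)^nq^{-3n(n+1)/2}\,\frac{1-q^{3n+1}}{1-q}\qb{3n}{n}\qb{2n}{n}.
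$$
Take $r=0$. For $\zeta=1$ we get $a_n=(-1)^n(3n+1)!/n!^3$, and $F$ is the
diagonal of $(1+z_1+z_2+z_3)^{-2}$. For $\zeta=-1$, Equation \eqref{eq.pascal}
gives $B_0=(1+s+t)/(1-s^2-t^2)$. It follows that $a_{2m+1}=0$ and
$a_{2m}=(-1)^m(3m)!/m!^3$, so $F$ is the diagonal of
$(1+z_1^2+z_2^2+z_3^2)^{-1}$.

\section{An open problem of Garoufalidis and van der Veen}
\label{sec.open}

For a trivalent graph $\Ga$, Question 5.1 of \cite{GV2} asks whether the sum
over all colorings
$$
S_{\Ga,\zeta}=\sum_\ga\lla\Ga,\ga\rra(\zeta)\prod_ez_e^{\ga_e}
$$
is a rational function over $\BQ(\zeta)$. We prove a statement for any valency
and any derivative. Fix $\Ga$ and a set $\calB$ of bundles, and let their sizes
$\ga_b\in\BN$ vary in all ways that define a coloring.

\begin{theorem}
\label{thm.rat}
For every root of unity $\zeta$ and every $r\in\BN$, the series
$\sum_\ga\lla\Ga,\ga\rra^{(r)}(\zeta)\prod_{b\in\calB}z_b^{\ga_b}$ is rational.
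\end{theorem}

To answer the question, let $\calB$ consist of the three bundles at every
vertex, and put $z_b=w_ew_{e'}$ when $b$ joins the edges $e$ and $e'$. For
$r=0$ this gives $S_{\Ga,\zeta}$ at $z_e=w_e^2$. The last step of Section
\ref{sub.diag} then yields $DS_{\Ga,\zeta}=U$, with polynomials $U,D$ in the
$z_e$ and $D(0)=1$. Applying a $\BQ(\zeta)$-linear projection
$\Qbar\to\BQ(\zeta)$ to this identity makes $U$ and $D$ polynomials over
$\BQ(\zeta)$.

The proof of Theorem \ref{thm.rat} uses two lemmas.

\begin{lemma}
\label{lem.fact}
Let $q=\zeta\exp(h)$ and $0\le s<N$. There is a unit $u_s(m)$ of the ring
$\Qbar[m][[h]]$ such that $(q)_{Nm+s}=m!\,(-N^2h)^m\,u_s(m)$ for all $m\in\BN$.
\end{lemma}

\begin{proof}
There are power series $g_0,\dots,g_{N-1}$ without constant term such that
$1-q^p$ equals $-ph\exp g_0(ph)$ if $N\mid p$, and $(1-\zeta^i)\exp g_i(ph)$ if
$p\equiv i\not\equiv0\pmod N$. Multiply over $1\le p\le Nm+s$. The prefactors
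give $m!\,(-N^2h)^m\prod_{i=1}^s(1-\zeta^i)$. In the exponent, the coefficient
of $h^j$ is a linear combination of sums of $p^j$ over arithmetic progressions
of length $m$ or $m+1$. It is therefore a polynomial in $m$.
\end{proof}

Consider a finite directed graph with nodes $v$ and arrows $a$. Put
$\Delta(t)=\det(1-T)$, where $T_{vw}$ is the sum of the variables $t_a$ over
the arrows from $v$ to $w$.

\begin{lemma}
\label{lem.mac}
Fix $\kappa_v,\kappa'_v\in\BN$, and let $m=(m_a)$ run over the solutions in
natural numbers of
\begin{equation}
\label{eq.flow}
m_v:=\kappa_v+\sum_{a\text{ leaves }v}m_a
=\kappa'_v+\sum_{a\text{ enters }v}m_a\qquad\text{for all }v.
\end{equation}
Then $\sum_m t^m\prod_vm_v!\big/\prod_am_a!$ lies in $\BQ[t,1/\Delta]$.
\end{lemma}

\begin{proof}
MacMahon's master theorem \cite{Ma} states that $1/\det(1-T)$ is the sum, over
all vectors $\nu$ of natural numbers, of the coefficient of $\xi^\nu$ in
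$\prod_v(\sum_wT_{vw}\xi_w)^{\nu_v}$. By the multinomial theorem, this is the
case $\kappa=\kappa'=0$.

In general, apply that case to the graph with a new node $*$ and new arrows
$v\to*$ and $*\to v$ for all $v$. Up to a nonzero constant, our series is the
coefficient of $\prod_vt_{v\to*}^{\kappa_v}t_{*\to v}^{\kappa'_v}$ in the
result. It is obtained by differentiating in the new variables and setting them
to zero, and the new determinant then becomes $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rat}]
Cut the diagram in the proof of Proposition \ref{prop.sum} into segments at its
vertices, maxima and crossings. Read $\be_{k,l}$ on a segment as $k$ units
flowing down and $l$ units flowing up. Form a directed graph $G$ with two nodes
for each segment, one for each direction of travel. Each bundle, each maximum
and each strand of a crossing gives two arrows, again one for each direction.

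At a crossing, \eqref{eq.r4} also moves $j$ units from the lower left segment
to the upper left one, and $j$ units from the upper right segment to the lower
right one. We record these on two further arrows, called \emph{jumps}, which we
do not include in $G$.

The terms obtained by composing \eqref{eq.r1}--\eqref{eq.r4} are then indexed
by the flows $k$ on $G$ and the jumps, in which the two jumps of each crossing
carry the same value $j$. The size of a bundle is the sum of the values on its
two arrows. Write $(q)_{k+j}/(q)_k=\qb{k+j}{j}(q)_j$ in \eqref{eq.r4}. At each
node $v$, the $q$-binomials combine to the $q$-multinomial coefficient that
divides the total flow $k_v$ among the outgoing arrows. So the contribution of
$k$ to $\lla\Ga,\ga\rra$ is
\begin{equation}
\label{eq.weight}
(-1)^{\sigma(k)}q^{\lfloor Q(k)/4\rfloor}\;
\frac{\prod_v(q)_{k_v}}{\prod_a(q)_{k_a}}\;\prod_{\text{crossings}}(q)_j ,
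\end{equation}
where $\sigma,Q$ are integer polynomials, $a$ runs over all arrows including
the jumps, and the fraction lies in $\BZ[q]$.

Put $q=\zeta\exp(h)$. The derivatives at $\zeta$ are linear combinations of the
coefficients in $h$, so it suffices to treat the coefficient of $h^r$. Since
$(q)_j=O(h^{\lfloor j/N\rfloor})$, only finitely many values of the jumps
contribute. Fix these values. Write $k_a=Nm_a+s_a$ on the arrows of $G$, and fix
the residues $0\le s_a<N$ so that the flow is conserved modulo $N$. It suffices
to treat each of these finitely many choices separately.

Conservation of the flow now takes the form \eqref{eq.flow} on $G$, with
$m_v=\lfloor k_v/N\rfloor$, and $\sum m_v-\sum m_a=\sum\kappa_v$ is constant.
By Lemma \ref{lem.fact}, the coefficient of $h^r$ in \eqref{eq.weight} is a
quasi-polynomial in $m$ times $\prod m_v!/\prod m_a!$. By Lemma \ref{lem.mac},
its generating series is a polynomial in $t$ divided by a product of
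polynomials $\Delta(\omega t)$, where each $\omega$ is a vector of roots of
unity.

A directed cycle of $G$ follows the edges of $\Ga$, so it uses an arrow of a
bundle in $\calB$. Hence $\Delta(\omega t)=1$ when the variables of these
arrows vanish. We may therefore put $t_a=z_b^N$ on the two arrows of each
$b\in\calB$, and $t_a=1$ on all other arrows, including those of the inserted
bivalent vertices. The result is a rational series in $z$. Up to a monomial
that accounts for the residues $s_a$, it is the contribution of our choice.
\end{proof}

\end{document}
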